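\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Rehren duality and the entropy of local fields\\ in anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arnsdorf and Smolin derived a trilemma for the Maldacena conjecture from the claim that Rehren's theorem makes $\mathcal N=4$ superconformal Yang-Mills theory (SCYM) dual to an ordinary quantum field theory on $AdS_5$. We prove that every quantum field theory on $AdS_{d+1}$ which contains one tempered local Bose field obeys
\[
\log \Tr e^{-\beta H}\ \ge\ \mathrm{const}\cdot\big(\beta\log^2\beta\big)^{-d}\qquad(\beta\to0).
\]
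The exponent $d$ is optimal. No Lagrangian, ultraviolet fixed point, stress tensor, additivity or time-slice property is assumed. If SCYM obeys a four dimensional Stefan-Boltzmann bound, as it does at zero coupling for every $N$, it follows that: 1) no duality, Rehren's or any other, can identify it with such a theory on $AdS_5$ or $AdS_5\times S^5$; and 2) in its Rehren dual, observables localised within a radius $\epsilon$ are exponentially decoupled from states of energy well below $\epsilon^{-4/3}$, in place of the usual scale $\epsilon^{-1}$.
\end{abstract}

\section{Introduction}

Two bulk descriptions of SCYM have been available since the late 1990s. Maldacena~\cite{Mal} conjectured that it is a string theory on $AdS_5\times S^5$. Rehren~\cite{Reh} proved that any conformal net of algebras can be relabelled as a causal net on a fixed anti-de Sitter space. Arnsdorf and Smolin~\cite{AS} composed the two maps and concluded that the string theory would be an ordinary quantum field theory with a fixed causal structure. They inferred that SCYM violates the algebraic axioms, or that the conjecture fails, or that the string theory does not describe quantum gravity.

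Two kinds of reply have been given. The first goes back to Rehren himself~\cite[Sec.~2.3]{Reh}. If the boundary algebras are generated by small regions covering a time slice, then the Rehren dual has no compactly localised observables. Forms of this argument appear in~\cite{Sch1,DR}, in the error correction picture of the bulk~\cite{ADH}, and in recent work on finite $N$~\cite{AB,Ter}; see also~\cite{Dis}. Its conclusion is strong, but it has two limits. It assumes a time-slice property or a local stress tensor, whereas~\cite{Reh,AS} suggest that extended observables such as Wilson loops might fill the bulk. It also applies only to dualities which match bulk wedges with boundary double cones.

The second reply is that a five dimensional field theory ought to have too many states~\cite{Sch1,Sch2,KO}. This would apply to any duality, but it has not been a theorem. The count is known for free fields and to first order in perturbation theory~\cite{Bur}, and it is expected when the bulk theory has an ultraviolet fixed point. The Rehren dual is not known to be of any of these types. The phase space conditions of algebraic field theory~\cite{BW} bound the number of states from above, and the lower bounds known to us concern free fields~\cite{Few}. Nothing seemed to prevent strong interactions from removing most of the states.

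In this paper we prove that they cannot. One local bulk field forces the entropy of a $(d+1)$-dimensional theory, up to logarithms. This follows from an inequality which holds at each length scale in every net obeying the axioms. We state the hypotheses in Sections~\ref{hyp} and~\ref{alg}, prove the inequality in Section~\ref{count}, and apply it in Section~\ref{cons}.

\section{The hypotheses}\label{hyp}

The trilemma of~\cite{AS} asserts that the following cannot all hold.
\begin{description}
\item[AQFT:] SCYM defines a conformal net for every $N$ and $g_{YM}$.
\item[M2:] For all these values it is dual to type IIB string theory with $AdS_5\times S^5$ asymptotics.
\item[M3:] That string theory is a theory of gravity, with a dynamical causal structure.
\end{description}
The link between them is Conclusion~1 of that paper, which we abbreviate as
\begin{description}
\item[OD:] SCYM has an ordinary quantum field theory on the fixed background $AdS_5$ as a dual.
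\end{description}
If ``ordinary'' means only that algebras are assigned to wedges, {\bf OD} is a relabelling of the boundary theory. We shall take it to mean that there is at least one local field in the bulk. This is made precise as condition {\bf LF} below. Of a duality we require only that it embed the bulk Hilbert space in that of SCYM and match the Hamiltonians, up to a constant factor.

Let $H$ be the conformal Hamiltonian of a $d$-dimensional theory on the unit sphere, with vacuum energy zero. Put $Z(\beta)=\Tr e^{-\beta H}$. Our one physical assumption about SCYM is the Stefan-Boltzmann bound, with $d=4$:
\begin{description}
\item[SB:] There is a $\sigma\ge1$ such that $\log Z(\beta)\le\sigma\beta^{-(d-1)}$ for $0<\beta\le1$.
\end{description}
By scale invariance this says that the free energy per unit volume stays bounded as the sphere grows.

At $g_{YM}=0$ it can be proved. The physical states form a subspace of the Fock space of $N^2-1$ free multiplets. Each multiplet has the one-particle partition function~\cite{Sun,Aha}
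\[
z(\beta)=\frac{6x+16x^{3/2}+12x^2-2x^3}{(1-x)^3},\qquad x=e^{-\beta}.
\]
Since $\beta^3z(\beta)$ is bounded and $\log Z(\beta)\le(N^2-1)\sum_{k\ge1}z(k\beta)/k$, {\bf SB} holds with $\sigma$ a numerical multiple of $N^2$. At non-zero coupling the theory has not been constructed, so {\bf SB} remains a hypothesis. It is the standard behaviour of a conformal theory~\cite{BLOS}, and it is what black hole thermodynamics gives on the string side~\cite{Wit}.

\section{Algebraic field theory on AdS}\label{alg}

Let $d\ge2$. We work on the universal cover of $AdS_{d+1}$ with unit radius. Let $G$ be the universal cover of $SO_0(2,d)$ and $\g$ its Lie algebra. The slice $\Sigma=\{t=0\}$ is hyperbolic $d$-space, with origin $o$.

To an open half-space or ball $h\subset\Sigma$ we associate the set of points spacelike to $\Sigma\setminus h$. For a half-space this is a \emph{wedge}, as are its images under $G$. We write $W'$ for the wedge opposite to $W$. For the ball of radius $r$ about $o$ it is a double cone, which we call $O_r$.

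A \emph{net} consists of von Neumann algebras $\A(W)$, a continuous unitary representation $U$ of $G$ and an invariant unit vector $\Omega$. With $\alpha_g=U(g)\cdot U(g)^*$, the axioms are:
\begin{enumerate}
\item $W_1\subset W_2$ implies $\A(W_1)\subset\A(W_2)$, and $\alpha_g\A(W)=\A(gW)$.
\item $\A(W)$ and $\A(W')$ commute.
\item The generator $H$ of translations in $t$ is non-negative with kernel $\mathbb C\Omega$, and $\Omega$ is cyclic for each $\A(W)$.
\end{enumerate}
For any other open region we put
\[
\B(O)=\bigcap_{W\supset O}\A(W).
\]
These axioms cover the Rehren dual of a conformal net in its vacuum representation, where $H$ is the conformal Hamiltonian~\cite{Reh}. They also cover the vacuum sector of a field theory defined directly on $AdS$, whose local algebras are contained in the $\B(O)$. A theory on $AdS_5\times S^5$ is included by using the regions $W\times S^5$.

We write $\omega=\langle\Omega,\cdot\,\Omega\rangle$. Let $P_E$ be the projection onto energies at most $E$, and $\nu(E)$ its rank. We assume that $\nu(E)$ is always finite, since otherwise $Z\equiv\infty$. The lowest non-zero eigenvalue of $H$ is called $\gamma$.

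Fix a Euclidean norm on $\g$ in which the generator $X_0$ of time translations has length one, so that $dU(X_0)=iH$. Let $\delta_X$ be the derivative of $\alpha_{\exp sX}$ at $s=0$, and put $\delta=\delta_{X_0}$. The letters $c,C$ denote positive constants which depend only on $d$ and may change from line to line. The small constant $\epsilon_0\le e^{-3}$ may also depend on a lower bound for $\gamma$. For $d=4$ unitarity gives $\gamma\ge1$~\cite{Mack}, so all of these are numerical constants.

We can now say what a local field is.
\begin{description}
\item[LF:] For some bounded open region $O$ there are closed, densely defined operators $\phi(f)$, $f\in C_c^\infty(O)$, such that:
\begin{itemize}
\item[(i)] $\phi(f)$ is affiliated with $\B(\tilde O)$ whenever $\mathrm{supp}\,f\subset\tilde O$;
\item[(ii)] $\Omega$ is in the domain of $\phi(f)^*\phi(f)$, the map $f\mapsto\phi(f)\Omega$ is linear, and $\|\phi(f)^*\phi(f)\Omega\|\le K\|f\|_{C^s}^2$ for some $K$ and some integer $s\ge0$;
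\item[(iii)] some $\phi(f_0)\Omega$ is not a multiple of $\Omega$.
\end{itemize}
\end{description}
The bound in (ii) holds whenever the four point function is a distribution. So any component of a non-trivial Bose Wightman field affiliated with the net qualifies, whether it is elementary or composite.

We need two standard facts. The first is the conformal Bisognano-Wichmann theorem of Brunetti, Guido and Longo~\cite{BGL}. They include additivity among their axioms, so we recall the argument to show that it is not needed here.

\begin{description}
\item[Lemma 1:] Let $W$ be the wedge of a half-space of $\Sigma$. Let $\theta$ be the reflection in its bounding hyperplane, combined with $t\to-t$. The modular conjugation $J$ of $(\A(W),\Omega)$ satisfies $JU(g)J=U(\theta g\theta)$ and $J\B(O)J=\B(\theta O)$. Moreover
\begin{equation}\label{rp}
\omega(Y\,JYJ)\ge|\omega(Y)|^2\qquad\text{for all }Y\in\A(W).
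\end{equation}
\end{description}

\pf Let $\Delta$ be the modular operator. The boost generator $b$ of $W$ splits $\g$ into eigenspaces $\g_{-1}\oplus\g_0\oplus\g_1$, and $\theta$ acts on $\g_k$ by $(-1)^k$. The unitaries $U(\exp\g_0)$ preserve $\A(W)$ and $\Omega$, so they commute with $J$ and $\Delta^{it}$.

With the sign of $b$ suitably chosen, $\g_{\pm1}$ is spanned by elements $X$ for which $V(s)=U(\exp sX)$ has a positive generator and maps $\A(W)$ into itself for $\pm s\ge0$. For such groups Borchers' theorem~\cite{Bor} gives
\[
JV(s)J=V(-s),\qquad \Delta^{it}V(s)\Delta^{-it}=V(e^{\mp2\pi t}s).
\]
Hence $JU(g)J=U(\theta g\theta)$, and $\Delta^{it}U(\exp2\pi tb)$ commutes with $U(G)$. This last operator preserves $\A(W)$, and therefore every wedge algebra. So $\A(W')$ is a subalgebra of $\A(W)'$ which is invariant under the modular group and has $\Omega$ as a cyclic vector. By Takesaki's theorem~\cite{Tak} it equals $\A(W)'=J\A(W)J$. Covariance now gives $J\A(gW)J=\A(\theta gW)$, and the claim for $\B(O)$ follows.

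Finally, $Y^*\Omega=J\Delta^{1/2}Y\Omega$ gives $\omega(YJYJ)=\langle Y\Omega,\Delta^{1/2}Y\Omega\rangle$. This is at least $|\omega(Y)|^2$ because $\Delta\ge0$ and $\Delta\Omega=\Omega$. \epf

\begin{description}
\item[Lemma 2:] Vectors of bounded energy are smooth for $U$. For $X\in\g$, the operator $dU(X)$ maps the range of $P_E$ into that of $P_{E+1}$, with norm at most $C|X|(E+1)$.
\end{description}

\pf Since $\Ad(\exp tX_0)$ is bounded in $t$, the operator $\chi(H)$ preserves smooth vectors for $\chi\in C_c^\infty(\mathbb R)$. The projection $P_E$ has this form and has finite rank, which proves the first claim. The eigenvalues of $\mathrm{ad}\,X_0$ are $0,\pm i$, so $dU(X)$ changes the energy by at most one.

Write $X_0=e_{-1}\wedge e_0$, where $e_{-1},e_0$ are the timelike basis vectors of $\mathbb R^{2,d}$. The elements of $\g$ with non-negative generator form a closed convex $\Ad$-invariant cone. Boosting $X_0$ with large rapidities shows that this cone contains $(e_{-1}\pm e_a)\wedge(e_0\pm e_b)$, for spatial indices $a\ne b$ and all signs. Averaging in pairs shows that it contains $X_0\pm e_i\wedge e_j$ for all $i,j$. Thus $|\langle\psi,dU(X)\psi\rangle|\le C|X|\langle\psi,H\psi\rangle$ on smooth vectors. Apply this to $P_{E+1}dU(X)P_{E+1}$. \epf

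\section{Counting states}\label{count}

We measure how strongly a small bulk region couples to states of moderate energy by
\[
v(\epsilon,\mu)=\sup\big\{\|P_\mu(A-\omega(A))\Omega\|:\ A=A^*\in\B(O_\epsilon),\ \|A\|\le1\big\}.
\]

\begin{description}
\item[Theorem 1:] In any net, let $\epsilon\le\epsilon_0$, $\mu\ge1/\epsilon$ and $\log\mu\le L\le\mu$. If $v(\epsilon,\mu)>e^{-L}$, then
\begin{equation}\label{micro}
\log\nu(E)\ge c\,\epsilon^{-d}\qquad\text{for}\quad E\ge C\,\epsilon^{-d}\mu L\log\mu ,
\end{equation}
and
\begin{equation}\label{canon}
\log Z(\beta)\ge c\,\epsilon^{-d}\qquad\text{for}\quad \beta\le\frac{c}{\mu L\log\mu}.
\end{equation}
\end{description}

The plan is to fill a unit volume with $n\sim\epsilon^{-d}$ cells and excite them independently. The obstacle is that each cell is only known to respond with the small amplitude $e^{-L}$, and the correlations between cells are unknown. The responses might exclude one another.

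We overcome this by making the cells mirror images of each other. Inequality~(\ref{rp}) then shows that they all respond together with amplitude at least $e^{-6nL}$. This signal can be separated from the high energy tails at a cost in energy which is only linear in $L$.

Repeated reflection is the idea behind the chessboard estimates of statistical mechanics~\cite{FILS}, and real time reflection positivity was applied to R\'enyi entropies in~\cite{Cas}. Our smoothing adapts the classical construction of cutoff functions by repeated convolution~\cite[Sec.~1.3]{Hor}.

\subsection{One cell}

\begin{description}
\item[Lemma 3:] Under the hypotheses of Theorem~1 there are $A,B\in\B(O_r)$, with $\epsilon\le r\le C\epsilon$, and a number $\Lambda\le C\mu\log\mu$, such that
\begin{equation}\label{smooth}
\|\delta_X^mA\|,\ \|\delta_X^mB\|\le(\Lambda|X|)^m\,m!\qquad(X\in\g,\ \ 0\le m\le\mu^{d+2})
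\end{equation}
and $|\omega([A,B])|\ge e^{-6L}$.
\end{description}

\pf Choose a self-adjoint contraction $A_0\in\B(O_\epsilon)$ and a unit vector $\psi=P_\mu\psi$ such that $\xi=(A_0-\omega(A_0))\Omega$ obeys $|\langle\psi,\xi\rangle|\ge e^{-L}$. Note that $\|\xi\|\le1$.

Let $|g|$ be the distance from $g$ to the identity in the left-invariant metric on $G$. Let $\rho\le1$ be a small constant depending only on $d$. We require that $|g|\le4\rho$ implies $\|\Ad\,g\|\le2$ and $g=\exp X$ with $|X|\le2|g|$. One more smallness condition on $\rho$ appears below.

\emph{Smoothing.} Put
\[
p=\lceil\mu^{d+2}\rceil+1,\qquad \ell=\sum_{i=1}^p\frac1i\le C\log\mu,\qquad a_i=\frac{\rho}{\mu\,\ell\,i},
\]
so that $\sum_ia_i=\rho/\mu$. Rescale a fixed bump function in exponential coordinates to obtain smooth probability densities $f_i$ on $G$, supported in $|g|\le a_i$. Their derivatives along left translation by $\exp sX$ have $L^1$ norm at most $C|X|/a_i$. Write $\alpha_f=\int dg\,f(g)\alpha_g$ and define
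\[
A=\alpha_{f_1}\cdots\alpha_{f_p}(A_0).
\]
The total displacement is at most $\rho/\mu\le\epsilon$. So $A$ is a self-adjoint contraction in $\B(O_{r/2})$ for a suitable $r=C\epsilon$.

To estimate $m\le p$ derivatives of $A$, use $\delta_X\alpha_g=\alpha_g\delta_{\Ad(g^{-1})X}$ to move the $i$th derivative past the first $i-1$ integrations, and let it act on $f_i$. This at most doubles the length of $X_i$. Hence
\[
\|\delta_{X_m}\cdots\delta_{X_1}A\|\le\prod_{i=1}^m\frac{C|X_i|}{a_i}
=\Lambda_0^m\,m!\prod_{i=1}^m|X_i|,\qquad\Lambda_0=\frac{C\mu\ell}{\rho}.
\]
Put $B=\delta A/\Lambda_0\in\B(O_r)$. Since $(m+1)!\le2^mm!$, we obtain~(\ref{smooth}) with $\Lambda=2\Lambda_0$.

\emph{The signal survives.} We have $(A-\omega(A))\Omega=Q\xi$, where $Q$ is the average of $U(g)$ with density $f_1*\cdots*f_p$. Let $k=\lceil L\rceil+1\le2\mu$. The identity $1=(1-Q)^k+\sum_{i<k}(1-Q)^iQ$ gives
\begin{equation}\label{survive}
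e^{-L}\le\|(1-Q^*)^k\psi\|+2^k\|Q\xi\|.
\end{equation}
The vector $(1-Q^*)^k\psi$ is an average of vectors $\prod_{i=1}^k(1-U(\exp X_i))\psi$ with $|X_i|\le2\rho/\mu$. Insert
\[
1-U(\exp X)=-\int_0^1ds\,U(\exp sX)\,dU(X)
\]
and move all the unitaries to the left. Each $X_i$ is then conjugated by an element with $|g|\le2k\rho/\mu\le4\rho$, so its length at most doubles. Lemma~2 yields
\[
\|(1-Q^*)^k\psi\|\le\Big(C\,\frac{4\rho}{\mu}\,(\mu+k)\Big)^k\le(12C\rho)^k\le e^{-k},
\]
where the last step is the remaining condition on $\rho$. As $e^{-k}\le\frac12e^{-L}$ and $2^k\le4e^L$, inequality~(\ref{survive}) gives $\|Q\xi\|\ge e^{-2L}/8$.

\emph{The commutator.} Since $(\delta A)\Omega=iHA\Omega$, the usual double commutator sum rule gives
\[
|\omega([A,B])|=\frac{2}{\Lambda_0}\langle A\Omega,HA\Omega\rangle
\ge\frac{2\gamma}{\Lambda_0}\|Q\xi\|^2\ge\frac{\gamma\,e^{-4L}}{32\Lambda_0}.
\]
If $\epsilon_0$ is small enough, then $32\Lambda_0/\gamma\le\mu^2\le e^{2L}$. \epf

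\subsection{Many cells}

\begin{description}
\item[Lemma 4:] For $r\le\frac12$ there are an even number $n$, with $(2r)^{-d}\le n\le r^{-d}$, and unitary or antiunitary operators $V_1,\dots,V_n$ with the following properties. Write $Y_j=V_jYV_j^{-1}$.
\begin{itemize}
\item[(a)] The algebras $V_j\B(O_r)V_j^{-1}$ commute with one another.
\item[(b)] $|\omega(Y_1\cdots Y_n)|\ge|\omega(Y)|^n$ for all $Y\in\B(O_r)$.
\item[(c)] $V_j^{-1}e^{itH}V_j=U(\exp tX_j)$ with $|X_j|\le C$.
\end{itemize}
\end{description}

\pf Represent $\Sigma$ as the half-space $\{(y,z):y\in\mathbb R^{d-1},z>0\}$, with $o=(0,1)$. Hemispheres centred on $z=0$ and vertical planes are hyperplanes. Choose $m\ge1$ with $2^mr\le1<2^{m+1}r$. We start from the open ball of radius $r$ about $o$. At each step we add the mirror images of all the balls obtained so far, using a hyperplane which has all of them on one side.

First use the hemispheres of Euclidean radius $\exp((2^{i+1}-1)r)$ about $(0,0)$, for $i=0,\dots,m-1$. Before step $i$ the balls have centres $(0,e^{2rj})$ with $0\le j<2^i$, so they lie inside the next hemisphere. We obtain $2^m$ balls, whose centres have $1\le z\le e^2$. They lie in the region $|y_a|<w$, where $w=e^2\sinh r$.

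Next, for each $a=1,\dots,d-1$ in turn, use the planes $y_a=(2^{i+1}-1)w$, for $i=0,\dots,m-1$. Before step $i$ the balls lie in $-w<y_a<(2^{i+1}-1)w$. We end with $n=2^{md}$ disjoint balls. Their centres satisfy $1\le z\le e^2$ and $0\le y_a\le2^{m+1}w\le18$.

Let $\theta_j$ be the product of the reflections which produced the $j$th ball, each extended to spacetime as in Lemma~1. Let $V_j$ be the corresponding product of modular conjugations. Disjoint balls are separated by a hyperplane, so Lemma~1 and axiom~2 give~(a).

At each step the product $F$ of the copies of $Y$ made so far belongs to the wedge algebra on one side of the mirror. It is replaced by $F\,JFJ$. So~(b) follows from~(\ref{rp}) by induction.

Finally, the $\theta_j$ preserve $\Sigma$ and move $o$ within a compact set which is independent of $r$. They therefore lie in a fixed compact set of isometries. This gives~(c), with $X_j=\Ad(\theta_j^{-1})X_0$. \epf

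\subsection{Proof of Theorem 1}

Take $A,B$ and $r$ from Lemma~3, with $\epsilon_0$ so small that $r\le\frac12$, and put $D=[A,B]$. Form the copies $A_j,B_j$ and $D_j=[A_j,B_j]$ of Lemma~4. For $S\subset\{1,\dots,n\}$ write $A_S=\prod_{j\in S}A_j$, and similarly $B_S$ and $D_S$. By~(b), the number $\eta=\omega(D_1\cdots D_n)$ obeys
\begin{equation}\label{signal}
|\eta|\ge e^{-6nL}.
\end{equation}

\emph{Independence.} Let $S,T$ range over subsets of size $n/2$. Let $\mathrm{ad}_T$ be the composition of the commuting maps $Y\mapsto[Y,B_j]$ for $j\in T$. Define the linear functionals
\begin{equation}\label{lambda}
\lambda_T(Y)=\omega\big(D_{T^c}\,\mathrm{ad}_TY\big)
=\sum_{R\subset T}(-1)^{|R|}\,\omega\big(D_{T^c}B_R\,Y\,B_{T\setminus R}\big).
\end{equation}
If $S\ne T$, some $j\in T$ lies outside $S$, and $\mathrm{ad}_TA_S=0$ by~(a). Also by~(a), $\mathrm{ad}_SA_S=D_S$. Hence
\begin{equation}\label{diag}
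\lambda_T(A_S)=\eta\,\delta_{ST}.
\end{equation}

\emph{Energy.} Put $q=\lceil7nL\rceil$. Since $n\le\mu^d$, $L\le\mu$ and $\mu\ge e^3$, we have $q\le\mu^{d+2}$. By~(c) and~(\ref{smooth}), every $A_j$ and $B_j$ satisfies $\|\delta^m(\cdot)\|\le\Lambda_1^m\,m!$ for $m\le q$, where $\Lambda_1=C\Lambda$. Let $F$ be a product of at most $n$ of these operators. In the Leibniz rule their factorials cancel the multinomial denominators, so
\[
\|H^qF\Omega\|\le\|\delta^qF\|\le\Lambda_1^q\,q!\binom{q+n-1}{q}\le2^n(2\Lambda_1q)^q.
\]
Set $E=2e\Lambda_1q$ and $P=P_E$. Then
\begin{equation}\label{tail}
\|(1-P)F\Omega\|\le2^ne^{-q}.
\end{equation}

\emph{Rank.} Write $A_S-PA_SP=(1-P)A_S+PA_S(1-P)$. Two applications of~(\ref{tail}) give
\[
\|(A_S-PA_SP)B_{T\setminus R}\,\Omega\|\le2^{n+1}e^{-q}.
\]
The sum in~(\ref{lambda}) has $2^{n/2}$ terms, and $\|D_{T^c}B_R\|\le2^{n/2}$. Together with~(\ref{diag}) this gives
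\[
|\lambda_T(PA_SP)-\eta\,\delta_{ST}|\le2\cdot4^ne^{-q}.
\]
The matrix of these errors has at most $2^n$ rows and columns. As $L\ge3$, its operator norm is at most
\[
2\cdot8^ne^{-q}<e^{3n-7nL}\le e^{-6nL}\le|\eta|,
\]
by~(\ref{signal}). The matrix $\lambda_T(PA_SP)$ is therefore invertible, and the operators $PA_SP$ are linearly independent. They act on a space of dimension $\nu(E)$, so
\[
\nu(E)^2\ge\binom{n}{n/2}\ge2^{n/2}.
\]
Since $c\,\epsilon^{-d}\le n\le\epsilon^{-d}$ and $E\le C\epsilon^{-d}\mu L\log\mu$, this proves~(\ref{micro}). The bound $Z(\beta)\ge\nu(E)e^{-\beta E}$ then gives~(\ref{canon}), after decreasing $c$. \epf

\section{Consequences}\label{cons}

\subsection{Local fields}

\begin{description}
\item[Theorem 2:] If a net on $AdS_{d+1}$ satisfies {\bf LF}, there is a $c_\phi>0$ such that, for all small $\beta$ and all large $E$,
\[
\log Z(\beta)\ge\frac{c_\phi}{(\beta\log^2\beta)^{d}},\qquad
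\log\nu(E)\ge c_\phi\Big(\frac{E}{\log^2E}\Big)^{d/(d+1)}.
\]
\end{description}

\pf We first show that $v(\epsilon,1/\epsilon)$ decays at most like a power. As in~\cite{FH}, the idea is to approximate the field by bounded operators in shrinking regions. The constants $K_i$ may depend on the theory and the field, but not on $\epsilon$.

By (iii) there is a unit eigenvector $\psi\perp\Omega$ of $H$ with $\langle\psi,\phi(f_0)\Omega\rangle\ne0$. A partition of unity splits $f_0$ into at most $K_1\epsilon^{-d-1}$ pieces. Each has $C^s$ norm at most $K_1\epsilon^{-s}$, and is supported in a region $gO_\epsilon$ with $g$ in a fixed compact subset of $G$. One piece $f$ satisfies
\[
|\langle\psi,\phi(f)\Omega\rangle|\ge\epsilon^{d+1}/K_2.
\]
Let $Y=\phi(f)\,\mathbf 1_{[0,\tau]}(|\phi(f)|)$. By (i) it belongs to $\B(gO_\epsilon)$, and $\|Y\|\le\tau$. By (ii),
\[
\|(\phi(f)-Y)\Omega\|\le\tau^{-1}\|\phi(f)^*\phi(f)\Omega\|\le K_3\,\epsilon^{-2s}/\tau .
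\]
Choose $\tau=2K_2K_3\epsilon^{-2s-d-1}$ and put $a=2s+2d+2$. Either the real or the imaginary part of $\alpha_{g^{-1}}(Y)/\tau$ is then a self-adjoint contraction $A\in\B(O_\epsilon)$ with
\[
|\langle U(g)^*\psi,(A-\omega(A))\Omega\rangle|\ge\epsilon^a/K_4.
\]
By Lemma~2, $\|H^{a+1}U(g)^*\psi\|=\|dU(\Ad(g)X_0)^{a+1}\psi\|\le K_5$. So the part of $U(g)^*\psi$ with energy above $1/\epsilon$ has norm at most $K_5\epsilon^{a+1}$. For small $\epsilon$ it follows that
\[
v(\epsilon,1/\epsilon)\ge\epsilon^a/K_4-K_5\epsilon^{a+1}>\epsilon^{a+1}.
\]

Theorem~1 now applies with $\mu=1/\epsilon$ and $L=(a+1)\log(1/\epsilon)$. For a large constant $K_6$, take $\epsilon=K_6\beta\log^2\beta$ in~(\ref{canon}) and $\epsilon^{d+1}=K_6E^{-1}\log^2E$ in~(\ref{micro}). \epf

The exponents cannot be raised. A free scalar field on $AdS_{d+1}$ with lowest energy $\gamma$ satisfies {\bf LF}. Its one-particle partition function is $e^{-\beta\gamma}(1-e^{-\beta})^{-d}$, so $\log Z\sim\zeta(d+1)\beta^{-d}$.

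A duality bounds the bulk partition function by that of SCYM. Theorem~2 with $d=4$ therefore gives:

\begin{description}
\item[Conclusion 1:] If SCYM satisfies {\bf SB}, it is not dual to any quantum field theory on $AdS_5$ or $AdS_5\times S^5$ which obeys axioms 1--3 and has a local field. Thus {\bf OD} is false. At $g_{YM}=0$ this holds unconditionally, for every finite $N$.
\end{description}

Only the spectrum of SCYM enters here. We have not assumed {\bf AQFT}, or any relation between localisation in the bulk and on the boundary. In particular a bulk field cannot be assembled from Wilson loops, or from any other operators on the Hilbert space. The hypothesis {\bf SB} may also be weakened to $\log Z=O(\beta^{-u})$ for some $u<4$.

\subsection{The Rehren dual}

Theorem~1 also constrains bulk observables which do not come from fields.

\begin{description}
\item[Theorem 3:] Let a net satisfy {\bf SB}, let $\epsilon\le\epsilon_0$, and put $\mu_*=(\sigma\epsilon^d)^{-1/(d-1)}$. There is a $c_1>0$, depending only on $d$, such that
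\[
v(\epsilon,\mu)\le\exp\Big(-\frac{c_1\,\mu_*}{\mu\log\mu}\Big)
\]
whenever $\mu\ge1/\epsilon$ and $\mu\log^2\mu\le c_1\mu_*$.
\end{description}

\pf Take $c_1\le1$ and put $L=c_1\mu_*/(\mu\log\mu)$. By assumption $L\ge\log\mu$. Also $L\le\mu$, because $\mu_*\le\epsilon^{-2}\le\mu^2$. Suppose that $v(\epsilon,\mu)>e^{-L}$, and let $c\le1$ be the constant in~(\ref{canon}). Take $\beta=c/(\mu L\log\mu)=c/(c_1\mu_*)$, which is at most one. Then~(\ref{canon}) and {\bf SB} give
\[
c\,\epsilon^{-d}\le\log Z(\beta)\le\sigma\,(c_1\mu_*/c)^{d-1}=(c_1/c)^{d-1}\epsilon^{-d}.
\]
This is false if $c_1$ is small enough. \epf

\begin{description}
\item[Conclusion 2:] Assume {\bf AQFT} and {\bf SB}. In the Rehren dual of SCYM, observables localised within a radius $\epsilon$ are decoupled, in the sense of Theorem~3, from energies well below $\sigma^{-1/3}\epsilon^{-4/3}$. In particular,
\[
v(\epsilon,1/\epsilon)\le\exp\Big(-\frac{c_1}{(\sigma\epsilon)^{1/3}\log(1/\epsilon)}\Big)
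\]
whenever $\epsilon\le\epsilon_0$ and $\sigma\epsilon\log^6(1/\epsilon)\le c_1^3$.
\end{description}

With $\sigma$ of order $N^2$, the restriction sets in at $\epsilon\sim N^{-2}$, up to logarithms. It disappears if $N\to\infty$ is taken first. There is therefore no conflict with linearised supergravity, or with the local bulk algebras which emerge at infinite $N$~\cite{LL}. We do not claim that bulk locality actually holds down to this scale.

\section{Summary}

We have shown that locality, covariance and positivity of the energy force a theory with one local field on $AdS_{d+1}$ to have the entropy of a $(d+1)$-dimensional theory, up to logarithms. For each finite $N$ and each coupling at which SCYM exists, one of the following must therefore hold:
\begin{enumerate}
\item The free energy of SCYM is not extensive. At high temperature $\log Z$ is at least a constant times $\beta^{-4}/\log^8\beta$.
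\item No theory dual to SCYM, including its Rehren dual, is a quantum field theory with a local field on the fixed background $AdS_5$ or $AdS_5\times S^5$.
\end{enumerate}
The first alternative is false at zero coupling, and is expected to be false at every coupling. Under the second, {\bf M2} implies that string theory is \emph{not} equivalent to an ordinary field theory on that background. This reverses the step by which~\cite{AS} brought {\bf AQFT}, {\bf M2} and {\bf M3} into conflict. It does not prove any of the three.

Two questions remain open. We do not know whether the logarithms in Theorem~2 can be removed. We have also not shown that {\bf SB} alone makes the algebras of bounded bulk regions trivial, as the time-slice property does for Rehren's map. Our bounds leave room for observables with a minimal size, or with energies of order $\mu_*$ and above.

\end{document}
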